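\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\conj}{\mathrm{conj}}
\newcommand{\et}{\textup{\'et}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DF}{DF}
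\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}

\title[Hodge--de Rham degeneration in families]{Hodge--de Rham degeneration in families\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F40, 14G17 (primary); 14K10, 14L15 (secondary)}
\keywords{Hodge--de Rham spectral sequence, conjugate spectral sequence, supersingular elliptic curves, quotients of abelian varieties}

\begin{document}

\begin{abstract}
We determine how the page on which the Hodge--de Rham spectral sequence degenerates can vary in a smooth projective family in characteristic $p$. Over any $\FF_p$-scheme with an ample line bundle, it can be any constructible function. In particular, every constructible subset is the degeneration locus of a family. The fibers of our families are \'etale quotients of abelian varieties.

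As an application, we construct, for every $p$, a family of surfaces with constant Hodge numbers such that the spectral sequence degenerates at $E_1$ for the special fiber but not for the generic fiber. Thus, in contrast to complex geometry, degeneration is not an open condition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is about the behavior of the Hodge--de Rham spectral sequence
\[
E_1^{a,b}=H^b(X,\Omega^a_X)\Longrightarrow H^{a+b}_{\dR}(X)
\]
when $X$ moves in a family. We start by recalling what happens over the complex numbers.

For a compact complex manifold, the spectral sequence degenerates at $E_1$ exactly when the sum of the Hodge numbers equals the sum of the Betti numbers. In a family, the first sum is upper semi-continuous and the second is constant. Hence degeneration at $E_1$ is an open condition; this goes back to Kodaira--Spencer \cite{KS}. It is not a closed condition, by Eastwood--Singer \cite{ES}, and Maschio \cite{Mas} showed that degeneration at $E_2$ is not open.

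Now let $X$ be a smooth projective variety in characteristic $p>0$. The spectral sequence degenerates at $E_1$ if $X$ lifts modulo $p^2$ and $\dim X\le p$ (see \cite{DI}), but not in general (see \cite{Mum,Pet}). Answering a question of Petrov, Cheng \cite{Che} recently showed that there can be non-zero differentials on any given page. Less is known about families. Degeneration is not a closed condition, as one sees from Enriques surfaces in characteristic $2$ (see \cite[II.7.3]{Ill} and \cite{Lie}). The argument for openness breaks down because the de Rham numbers can jump (see \cite{CZ}), even by an arbitrary amount, as Kothari \cite{Kot} showed.

This raises two questions. Is degeneration nevertheless preserved under generization? More generally, what are the constraints on the page of degeneration, viewed as a function on the base? To our knowledge, neither has been settled. (An openness statement appears in \cite[Section~3.4]{Yay}, but our examples show that it needs to be corrected; see Remark~\ref{rem.strong}.) We answer both questions, for every $p$.

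\subsubsection*{The length of the spectral sequence}
For a smooth proper scheme $X$ over a field, let $\ell_{\Hdg}(X)$ be the smallest $r\geq 0$ such that the Hodge--de Rham spectral sequence degenerates at $E_{r+1}$. In characteristic $p$, let $\ell_{\conj}(X)$ be the smallest $r\ge 0$ such that the conjugate spectral sequence, which starts at $E_2$, degenerates at $E_{r+2}$. In a family, these lengths are constructible functions on the base. Our main result says that there is no other constraint on either of them.

\begin{thm}[\textit{cf.} Theorem~\ref{thm.main}]\label{intro.main}
Let $S$ be an $\FF_p$-scheme with an ample line bundle, and let $\rho\colon S\to\NN_0$ be a function. The following are equivalent:
\begin{enumerate}
\item The function $\rho$ is constructible.
\item There is a smooth projective morphism $X\to S$ with geometrically connected fibers such that $\ell_{\Hdg}(X_s)=\rho(s)$ for all $s\in S$.
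\end{enumerate}
In this case, one can arrange that also $\ell_{\conj}(X_s)=\rho(s)$ and that the geometric fibers are \'etale quotients of abelian varieties and have trivial canonical bundle.
\end{thm}

The family exists over all of $S$, which may be any affine scheme or any quasi-projective variety in characteristic $p$. For example, for every $r$ there is a family over $\PP^1_{\FF_p}$ whose spectral sequence degenerates at $E_1$ over $0$ and has a non-zero differential $d_r$ over every other point. For $S=\Spec\FF_p$, we obtain varieties with long differentials that are different from Cheng's, which approximate classifying stacks of non-commutative finite group schemes.

\subsubsection*{Families of surfaces}
The fibers in Theorem~\ref{intro.main} have large dimension. Locally on the base, the dimension can be lowered to $\max\rho+2$, and to $2$ if $\rho\le1$ (see Theorem~\ref{thm.local}). Since the spectral sequence of a curve always degenerates, the following counterexample to openness has the smallest possible dimension.

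\begin{thm}[\textit{cf.} Corollary~\ref{cor.surfaces}]
For every prime $p$, there is a smooth projective family of surfaces over $\FF_p[[t]]$ whose two fibers have the same Hodge numbers, such that the Hodge--de Rham spectral sequence degenerates at $E_1$ for the special fiber but not for the generic fiber.
\end{thm}

\subsubsection*{The construction}
Let $E$ be a supersingular elliptic curve with Frobenius $F$. The map induced by $F^j$ on $H^1_{\dR}(E)$ is bijective for $j=0$ and zero for $j=2$. In both cases it is strictly compatible with the Hodge filtration, whereas for $j=1$ it is not. We construct families of homomorphisms $N\colon E\to B$ with kernel $E[F^j]$, where $j$ is any constructible upper semi-continuous function with values in $\{0,1,2\}$. Strictness then fails exactly on the locally closed set $\{j=1\}$. We turn $N$ into an automorphism of order $p$ of an abelian scheme and pass to an algebraic analogue of a mapping torus, on which the failure of strictness becomes a differential. Combining $r$ commuting copies of the automorphism with a suitable coefficient module gives a differential of length exactly $r$.

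Two ingredients are classical. Moving an abelian variety by moving an infinitesimal subgroup is Moret-Bailly's construction \cite{MB}, and making an action of $\ZZ/p$ free by translating on an ordinary elliptic curve is Igusa's \cite{Igu}. Equivariant cohomology of abelian varieties is also the source of Petrov's example \cite{Pet}. There the differential comes from a failure of formality, which we have to rule out in order to get degeneration on the remaining fibers.

\subsection*{Structure of this paper}
We first collect some facts on filtered complexes and prove constructibility (see Section~\ref{sec.fil}). Next, we construct the homomorphisms with jumping kernels (see Section~\ref{sec.hom}). We then attach a variety to each such homomorphism and compute the lengths of its spectral sequences (see Section~\ref{sec.quot}). The main theorem follows by taking products (see Section~\ref{sec.main}). Finally, we lower the dimension (see Section~\ref{sec.surf}).

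\subsection*{Assumptions}
We fix a prime $p$, a supersingular elliptic curve $E$ over $\FF_p$, and an ordinary elliptic curve $E_0$ over $\FF_p$ together with a rational point of order $p$. These exist by \cite[Theorem~4.1]{Wat}, applied to the traces $0$ and $1$. A scheme with an ample line bundle is understood to be quasi-compact. A function on such a scheme is \emph{constructible} if it takes finitely many values and its fibers are constructible sets.

\subsection*{Notation}
\begin{itemize}
\item $C$ denotes the cyclic group of order $p$, with generator $\sigma$, and $\nu\coloneqq 1+\sigma+\dots+\sigma^{p-1}$.
\item $E[F^j]$ denotes the kernel of the $j$-th power of the Frobenius endomorphism of $E$. Since $E$ is supersingular, $E[F^2]=E[p]$.
\item $H^*$ denotes the direct sum of all cohomology groups.
\item We usually omit base changes of $E$ and $E_0$ from the notation.
\end{itemize}

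\section{Filtered complexes and de Rham cohomology}\label{sec.fil}

In this section, $k$ denotes a field.

\subsection{Length and width}
For a group $\Gamma$, let $\DF(k[\Gamma])$ be the filtered derived category of bounded below complexes of $k[\Gamma]$-modules with a finite descending filtration. The Rees construction $K\mapsto\bigoplus_a\Fil^aK\cdot t^{-a}$ identifies it with a full subcategory of the derived category of graded $k[\Gamma][t]$-modules. The filtered tensor product corresponds to the derived tensor product over $k[t]$.

An object $K$ has a spectral sequence with $E_1^{a,b}=H^{a+b}(\gr^aK)$. A class in $H^n(\gr^aK)$ is killed by $d_1,\dots,d_{r-1}$ if and only if it lifts to $H^n(\Fil^aK/\Fil^{a+r}K)$. We call $K$ \emph{finite} if its $E_1$-page is finite-dimensional.

\begin{defi}
Let $K\in\DF(k[\Gamma])$.
\begin{enumerate}
\item The \emph{length} $\ell(K)$ is the largest $r\ge1$ with $d_r\neq0$, or $0$ if there is no such $r$.
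\item The \emph{levels} of $K$ are the integers $a$ with $\gr^aK\not\simeq0$.
\item We say that $K$ has \emph{width at most $w$} if it is a finite direct sum, in $\DF(k[\Gamma])$, of objects each of which has its levels in some interval $[a,a+w]$.
\end{enumerate}
\end{defi}

\begin{rem}\label{rem.width}
If $K$ has width at most $w$, then $\ell(K)\le w$, because $d_r$ raises the level by $r$. Bounds on the width add up under tensor products. They are preserved by $R\Gamma(\Gamma,-)$, as this functor commutes with finite sums and with taking graded pieces.
\end{rem}

\begin{lem}\label{lem.length}
Let $K,K'\in\DF(k)$ be finite.
\begin{enumerate}
\item We have $\ell(K\oplus K')=\max(\ell(K),\ell(K'))$. If $H^*(K)$ and $H^*(K')$ are non-zero, then $\ell(K\otimes K')$ is given by the same formula.
\item For $m\ge0$, set $h_m(K)\coloneqq\sum_{a\in\ZZ}\dim H^*(\Fil^aK/\Fil^{a+m}K)$. Then for $r\ge1$,
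\[
2\rank d_r=2h_r(K)-h_{r-1}(K)-h_{r+1}(K).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By the structure theory of graded $k[t]$-modules, the Rees complex of $K$ is a finite direct sum of shifts and twists of $k[t]$ and of modules $k[t]/t^s$ with $s\ge1$. A summand $k[t]$ corresponds to a copy of $k$ in a single level. A summand $k[t]/t^s$ corresponds to a complex $k\xrightarrow{\sim}k$ whose terms lie in levels $a$ and $a+s$; it contributes $1$ to the rank of $d_s$ and nothing to the other differentials. So $\ell(K)$ is the smallest $r$ such that $t^r$ kills the torsion in the cohomology of the Rees complex. Now (1) follows from the K\"unneth formula over $k[t]$. The two kinds of summands contribute $m$ and $2\min(s,m)$ to $h_m(K)$, respectively, which gives (2).
\end{proof}

The next lemma is the reason why we will replace actions of $C$ by actions of $\ZZ$.

\begin{lem}\label{lem.formal}
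Let $K\in\DF(k[\ZZ])$ be finite with $\ell(K)=0$. Then $K\simeq\bigoplus_nH^n(K)[-n]$ in $\DF(k[\ZZ])$, where $H^n(K)$ carries the induced filtration.
\end{lem}

\begin{proof}
Write $R=k[\ZZ][t]=k[\sigma^{\pm1},t]$. As $\ell(K)=0$, the $n$-th cohomology $V$ of the Rees complex is free over $k[t]$ and is the Rees module of $H^n(K)$. It has the graded free resolution
\[
0\longrightarrow R\otimes_{k[t]}V\xrightarrow{\ \sigma\otimes1-1\otimes\sigma\ }R\otimes_{k[t]}V\longrightarrow V\longrightarrow0 .
\]
Hence $\Ext^i(V,-)=0$ for $i\geq 2$ in the category of graded $R$-modules. It follows that the truncation triangles of the Rees complex split.
\end{proof}

\subsection{The two filtrations of the de Rham complex}
Let $k$ have characteristic $p$, and let $X$ be smooth and proper over $k$. We write $\dR(X)\in\DF(k)$ for $R\Gamma(X,\Omega_X^\bullet)$ with either of the following filtrations:
\begin{itemize}
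\item the \emph{Hodge filtration}, given by $\Fil^a=\Omega_X^{\ge a}$;
\item the \emph{conjugate filtration}, given by $\Fil^a=\tau_{\le-a}\Omega_X^\bullet$.
\end{itemize}
The corresponding lengths are the numbers $\ell_{\Hdg}(X)$ and $\ell_{\conj}(X)$ of the introduction. They do not change under extensions of $k$. \emph{From now on, we fix one of the two filtrations and write $\ell(X)$ for its length. All statements apply to both.}

By the Cartier isomorphism $\Hcal^a(F_*\Omega^\bullet_X)\cong\Omega^a_{X^{(p)}}$ (see \cite[Theorem~7.2]{Kat}), the $E_1$-page is in both cases the Hodge cohomology algebra, up to a Frobenius twist and a reindexing that preserves the total degree. Looking at graded pieces, we get the filtered K\"unneth formula $\dR(X\times Y)\simeq\dR(X)\otimes\dR(Y)$. So for non-empty $X$ and $Y$, Lemma~\ref{lem.length} yields
\begin{equation}\label{eq.product}
\ell(X\times Y)=\max(\ell(X),\ell(Y)).
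\end{equation}
If a finite group $G$ acts on $X$, then $\dR(X)$ is naturally an object of $\DF(k[G])$, and the K\"unneth formula is equivariant. If $X$ is projective and the action is free, \'etale descent gives
\begin{equation}\label{eq.descent}
\dR(X/G)\simeq R\Gamma(G,\dR(X)).
\end{equation}

In a family, the pages of the spectral sequence need not commute with base change, but the filtered complex does. It is one half of the derived $F$-zip of the family, in the sense of \cite[Example~3.1]{Yay}.

\begin{prop}\label{prop.constructible}
Let $S$ be a quasi-compact and quasi-separated $\FF_p$-scheme, and let $X\to S$ be smooth and proper. Then $s\mapsto\ell(X_s)$ is constructible.
\end{prop}

\begin{proof}
By the Cartier isomorphism, the subquotients $\Fil^a/\Fil^{a+m}$ of $F_{X/S,*}\Omega^\bullet_{X/S}$ are bounded complexes of vector bundles on $X^{(p)}$ whose formation commutes with base change in $S$. So their derived direct images are perfect complexes on $S$ that commute with base change. The fiberwise dimension of the cohomology of a perfect complex is constructible, being locally determined by the ranks of finitely many matrices. Thus $s\mapsto h_m(\dR(X_s))$ is constructible for every $m$. By Lemma~\ref{lem.length}(2), so is the rank of $d_r$. Finally, $d_r=0$ once $r$ exceeds the dimensions of the fibers.
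\end{proof}

\section{Homomorphisms with jumping kernels}\label{sec.hom}

In this section, $S$ denotes an $\FF_p$-scheme with an ample line bundle.

We will use that the quotient of a projective $S$-scheme by a free action of a finite locally free group scheme exists, commutes with base change, and is again projective (take the norm of a relatively ample line bundle). In particular, the quotient of a projective abelian scheme by a finite locally free subgroup is a projective abelian scheme.

Our first aim is to let an embedding of $E[p]$ degenerate to the zero map. The idea is to embed $E[p]$ into Witt vectors and to rescale by Teichm\"uller representatives.

\begin{lem}\label{lem.psi}
Let $\Lcal$ be a globally generated line bundle on $S$, and let $f\in\Gamma(S,\Lcal)$. There are a projective abelian scheme $B'$ over $S$ and a homomorphism $\psi\colon E[p]_S\to B'$ such that $\psi_s$ is a closed immersion if $f(s)\ne0$ and is zero if $f(s)=0$.
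\end{lem}

\begin{proof}
Let $W$ be the kernel of $F^2$ on the group scheme of Witt vectors of length $2$ over $\FF_p$. Its Dieudonn\'e module is the quotient of the Dieudonn\'e ring by $(F^2,V^2)$. Since $E[p]$ is killed by $F^2$ and $V^2$, there is a closed embedding $E[p]\hookrightarrow W^m$ for some $m$ (see \cite[Chapter~III]{Dem}). By a theorem of Raynaud, every finite commutative group scheme over a field embeds into an abelian variety over that field (see \cite[Th\'eor\`eme~3.1.1]{BBM}). Choose such an embedding $W\hookrightarrow B_0$.

A local section $c$ of $\Ocal_S$ acts on $W_S$ by the group endomorphism $[c](x_0,x_1)=(cx_0,c^px_1)$, and $[cc']=[c][c']$. Gluing copies of $W$ along the transition functions of $\Lcal$, we obtain a finite locally free group scheme $W(\Lcal)$. Every $y\in\Gamma(S,\Lcal)$ defines a homomorphism $[y]\colon W_S\to W(\Lcal)$. It is an isomorphism over the locus where $y$ generates $\Lcal$, and it is zero on the fibers over the zeros of $y$.

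Let $y_1,\dots,y_n$ generate $\Lcal$. Then $\sum_i[y_i]\colon W_S^n\to W(\Lcal)$ is Zariski locally a split surjection, and its kernel $K$ is locally isomorphic to $W_S^{n-1}$. Hence $B_1\coloneqq B_{0,S}^n/K$ is a projective abelian scheme that contains $W_S^n/K=W(\Lcal)$ as a closed subgroup. We let $B'\coloneqq B_1^m$ and take for $\psi$ the composition
\[
E[p]_S\hookrightarrow W_S^m\xrightarrow{\ [f]\ }W(\Lcal)^m\hookrightarrow B_1^m.\qedhere
\]
\end{proof}

\begin{lem}\label{lem.closed}
Let $Z\subseteq S$ be a closed subset with quasi-compact complement. There are a projective abelian scheme $B_Z$ over $S$ and a homomorphism $N_Z\colon E_S\to B_Z$ whose fiber at $s$ has kernel $E[p]$ if $s\in Z$ and trivial kernel otherwise.
\end{lem}

\begin{proof}
First let $Z$ be the zero set of a section $f$ as in Lemma~\ref{lem.psi}. We embed $E[p]_S$ into $E_S\times_SB'$ by $h\mapsto(h,\psi(h))$ and let $B_Z$ be the quotient. Let $N_Z$ be induced by the inclusion of the first factor. Its kernel over $s$ is $\ker\psi_s$, as required.

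In general, ampleness implies that $Z$ is the common zero set of a finite non-empty collection of sections of powers of an ample line bundle. Replacing the sections by powers, we may assume that these line bundles are globally generated. We then take the homomorphism into the product of the abelian schemes attached to the individual sections. Its kernel is the intersection of the individual kernels.
\end{proof}

\begin{prop}\label{prop.kernel}
Let $Z_2\subseteq Z_1\subseteq S$ be closed subsets with quasi-compact complements. There are a projective abelian scheme $B$ of constant relative dimension over $S$ and a homomorphism $N\colon E_S\to B$ such that
\[
\ker N_s=\begin{cases}0&\text{if }s\notin Z_1,\\ E[F]&\text{if }s\in Z_1\setminus Z_2,\\ E[F^2]&\text{if }s\in Z_2.\end{cases}
\]
\end{prop}

\begin{proof}
Take $N\coloneqq(N_{Z_1},N_{Z_2}\circ F)\colon E_S\to B_{Z_1}\times_SB_{Z_2}$. The first component has kernel $E[F^2]$ over $Z_1$ and $0$ elsewhere. The second has kernel $E[F^3]$ over $Z_2$ and $E[F]$ elsewhere. Their intersection is as claimed. All abelian schemes constructed above have constant relative dimension.
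\end{proof}

\section{Free quotients of abelian varieties}\label{sec.quot}

We now attach a smooth projective family to a homomorphism $N$ and an integer $r\geq1$.

\begin{construction}\label{constr}
Let $S$ be an $\FF_p$-scheme with an ample line bundle, and let $N\colon E_S\to B$ be a homomorphism to a projective abelian scheme. We set
\[
A\coloneqq\bigl\{(b_1,\dots,b_p,e)\in B^p\times_SE_S\ \big|\ b_1+\dots+b_p=N(e)\bigr\}.
\]
This abelian scheme is isomorphic to $B^{p-1}\times_SE_S$, and $C$ acts on it by permuting the $b_i$ cyclically.

Let $G\coloneqq C^r$, with standard generators $\sigma_1,\dots,\sigma_r$. Let $J$ be the quotient of $\prod_{g\in G}E_0$ by the diagonal copy of $E_0$, with $G$ acting by permutation of the factors. We let $\sigma_i$ act on $A^r$ by $\sigma$ on the $i$-th factor, and on $E_0^r$ by translating the $i$-th factor by the chosen point of order $p$. The latter action of $G$ is free. Therefore, the quotient by the diagonal action
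\[
X_r(N)\coloneqq(A^r\times J\times E_0^r)/G
\]
is smooth and projective over $S$ with geometrically connected fibers, and its formation commutes with base change.
\end{construction}

For the rest of this section, $S=\Spec k$ for an algebraically closed field $k$, and we assume that $\ker N=E[F^j]$ with $j\in\{0,1,2\}$. We will show that $X_r(N)$ has length $r$ if $j=1$ and length $0$ otherwise.

\subsection{The cohomology of $A$}
For an abelian variety $Y$, we write $H(Y)\coloneqq H^1_{\dR}(Y)$. This filtered vector space has two consecutive levels, which we call \emph{lower} and \emph{upper}. We have $\ell(Y)=0$ and $H^n_{\dR}(Y)=\bigwedge^nH(Y)$ as filtered vector spaces (see \cite[Proposition~2.5.2]{BBM}; for the conjugate filtration, use the Cartier isomorphism). The functor $H$ turns short exact sequences of abelian varieties into strictly exact sequences. Indeed, up to a Frobenius twist, its graded pieces are the cotangent space of $Y$ at the origin and the Lie algebra of the dual abelian variety.

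Let $M$ denote the regular representation $k[C]$, placed in the same two levels, with the line $k\nu$ as the upper step of the filtration.

\begin{lem}\label{lem.HA}
The filtered $k[C]$-module $H(A)$ has the following properties.
\begin{enumerate}
\item If $j\neq1$, then every $H^n_{\dR}(A)$ has width $0$.
\item If $j=1$, then $M$ is a direct summand of $H(A)$, and every $H^n_{\dR}(A)$ has width at most $1$.
\item If $j\ne0$, then $\gr H(A)\cong\bigl(k[C]/k\nu\otimes\gr H(B)\bigr)\oplus\gr H(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
For a map $u\colon V\to V'$ of filtered vector spaces, define
\[
\Phi(u)\coloneqq\coker\Bigl(V\longrightarrow(k[C]\otimes V)\oplus V',\quad x\longmapsto(\nu\otimes x,-u(x))\Bigr).
\]
We give $\Phi(u)$ the quotient filtration and let $C$ act through $k[C]$. The displayed map is a strict injection, so $\gr\Phi(u)=\Phi(\gr u)$. Moreover, $\Phi(u\oplus u')=\Phi(u)\oplus\Phi(u')$. The exact sequence $0\to A\to B^p\times E\to B\to0$ shows that
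\[
H(A)\cong\Phi\bigl(N^*\colon H(B)\to H(E)\bigr).
\]

Call $u$ \emph{pure} if $V$ and $V'$ are concentrated in one and the same level; we allow $V=0$ or $V'=0$. In that case $\Phi(u)$ is concentrated in this level. We have $N=\iota\circ F^j$ for a closed immersion $\iota\colon E\to B$. As $\iota^*$ is a strict surjection, it has a filtered section. So $N^*$ is the direct sum of $(F^j)^*\colon H(E)\to H(E)$ and of pure maps with target $0$. The map $(F^j)^*$ is the identity for $j=0$. It is zero for $j=2$, since $F^2$ factors through multiplication by $p$. In both cases $N^*$ is a sum of pure maps. Hence $H(A)$ is a direct sum of filtered modules with a single level each, and so are its exterior powers. This proves (1).

The map $F^*$ on $H(E)$ has kernel $H^0(E,\Omega^1_E)$ and image $H^1(E,\Hcal^0(\Omega^\bullet_E))$. These lines are the upper steps of the two filtrations, and they coincide because $(F^*)^2=0$. Thus for either filtration, $F^*$ is the direct sum of two pure maps and an isomorphism $u_0$ from a line in the lower level to a line in the upper level. In particular, $\gr N^*=0$ for $j\ge1$, which proves (3).

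Finally, $\Phi(u_0)=M$. So for $j=1$ we have $H(A)\cong M\oplus H_0$, where $H_0$ is a direct sum of modules with a single level each. Since the upper step of $M$ is a line, each $\bigwedge^iM$ has at most two levels, and they are consecutive. Now (2) follows from $\bigwedge^*H(A)\cong\bigwedge^*M\otimes\bigwedge^*H_0$.
\end{proof}

\subsection{The ordinary factors}
Next we look at $J$ and $E_0^r$. Here we need the equivariant filtered complexes, not only their cohomology.

\begin{lem}\label{lem.ordinary}
Let a finite group $G$ act on an ordinary abelian variety $Y$, not necessarily fixing the origin. Then in $\DF(k[G])$, we have
\[
\dR(Y)\simeq\bigoplus_aR\Gamma_{\et}(Y,k)\otimes H^0(Y,\Omega^a_Y)[-a],
\]
where the $a$-th summand lies in level $a$ for the Hodge filtration and in level $-a$ for the conjugate filtration. In particular, $\dR(Y)$ has width $0$.
\end{lem}

\begin{proof}
Global forms on $Y$ are closed. Viewing $H^0(Y,\Omega^a_Y)$ as a constant \'etale sheaf, we therefore get an equivariant map of complexes $\bigoplus_aH^0(Y,\Omega^a_Y)[-a]\to\Omega_Y^\bullet$ that respects both filtrations. We have to check that it induces isomorphisms on the cohomology of the graded pieces.

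As $Y$ is ordinary, Frobenius is bijective on $H^*(Y,\Ocal_Y)$. By Artin--Schreier theory, the map $H^*_{\et}(Y,k)\to H^*(Y,\Ocal_Y)$ is then an isomorphism. Since $\Omega^a_Y=\Ocal_Y\otimes H^0(Y,\Omega_Y^a)$, this settles the case of the Hodge filtration. Ordinarity also implies that the Cartier operator $H^0(Y,\Omega^a_Y)\to H^0(Y^{(p)},\Omega^a_{Y^{(p)}})$ is bijective. So the same argument on $Y^{(p)}$ settles the case of the conjugate filtration.
\end{proof}

The following lemma says that $E_0\to E_0/C$ behaves like the $p$-fold cover of a circle.

\begin{lem}\label{lem.circle}
Let $G=C^r$ act on $E_0^r$ as in Construction~\ref{constr}. For $K\in\DF(k[G])$, we have
\[
R\Gamma\bigl(G,K\otimes R\Gamma_{\et}(E_0^r,k)\bigr)\simeq R\Gamma(\ZZ^r,K),
\]
where $\ZZ^r$ acts through the projection onto $G$.
\end{lem}

\begin{proof}
Let $T$ be the complex $k[C]\xrightarrow{\sigma-1}k[C]$ in degrees $0$ and $1$. Both $T$ and $R\Gamma_{\et}(E_0,k)$ have cohomology $k$ in degrees $0$ and $1$ and no other cohomology. Such a complex is determined by a class in the one-dimensional space $\Ext^2_{k[C]}(k,k)$. If the class is zero, then $R\Gamma(C,-)$ of the complex is unbounded. This is the case neither for $T$, whose terms are free, nor for $R\Gamma_{\et}(E_0,k)$, for which we get $R\Gamma_{\et}(E_0/C,k)$. So both classes are non-zero and differ by a scalar. Hence $R\Gamma_{\et}(E_0,k)\simeq T$.

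It follows that $R\Gamma_{\et}(E_0^r,k)$ is the Koszul complex of $\sigma_1-1,\dots,\sigma_r-1$ on $k[G]$. We have $R\Gamma(G,K\otimes k[G])\simeq K$, and multiplication by $\sigma_i$ on $k[G]$ corresponds to the action of $\sigma_i^{-1}$ on $K$. So the left-hand side is the Koszul complex of the $\sigma_i^{-1}-1$ on $K$, which computes $R\Gamma(\ZZ^r,K)$.
\end{proof}

\subsection{The length of the quotient}
We can now compute the length. The upper bound comes from the width. For the lower bound, the factor $J$ provides a class that lifts through all steps of the filtration except the last one.

\begin{prop}\label{prop.block}
Let $X\coloneqq X_r(N)$.
\begin{enumerate}
\item If $j\in\{0,2\}$, then $\ell(X)=0$.
\item If $j=1$, then $\ell(X)=r$, and $d_r$ is non-zero on total degree $r+1$. If moreover $r=1$, then $d_1$ is also non-zero on total degree $1$.
\item If $j\in\{1,2\}$, then the Hodge numbers of $X$ depend only on $r$ and $\dim B$.
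\item The canonical bundle of $X$ is trivial.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Lambda\coloneqq\bigoplus_aH^0(E_0^r,\Omega^a)[-a]$, filtered as in Lemma~\ref{lem.ordinary}. It has width $0$, it has $k$ as a direct summand, and $G$ acts trivially on it. By \eqref{eq.descent}, the K\"unneth formula and Lemmas~\ref{lem.ordinary} and~\ref{lem.circle}, we have
\[
\dR(X)\simeq R\Gamma\bigl(\ZZ^r,\dR(A)^{\boxtimes r}\otimes\dR(J)\bigr)\otimes\Lambda .
\]
Here $\boxtimes$ indicates that the $i$-th copy of $\ZZ$ acts on the $i$-th tensor factor. We apply Lemma~\ref{lem.formal} to each of these factors and obtain
\begin{equation}\label{eq.formula}
\dR(X)\simeq R\Gamma\Bigl(\ZZ^r,\Bigl(\bigoplus_nH^n_{\dR}(A)[-n]\Bigr)^{\boxtimes r}\otimes\dR(J)\Bigr)\otimes\Lambda .
\end{equation}
By Lemmas~\ref{lem.HA} and~\ref{lem.ordinary} and Remark~\ref{rem.width}, the right-hand side has width $0$ if $j\neq1$ and width at most $r$ if $j=1$. This proves (1) and the inequality $\ell(X)\le r$ in (2).

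Let $j=1$. By the construction of $J$, the $G$-module $H^0(J,\Omega_J^1)$ is isomorphic to the augmentation ideal $I\subset k[G]$. As $G$ fixes the origin of $J$, the trivial module $k$ is an equivariant direct summand of $R\Gamma_{\et}(J,k)$. So by Lemma~\ref{lem.ordinary}, both $k$ and $I[-1]$, each in a single level, are direct summands of $\dR(J)$. Together with Lemma~\ref{lem.HA}(2), this shows that $K[-r-1]$ is a direct summand of $\dR(X)$, where
\[
K\coloneqq R\Gamma(\ZZ^r,Q\otimes I),\qquad Q\coloneqq M^{\boxtimes r}.
\]
We renumber the levels so that those of $Q$ are $0,\dots,r$ and that of $I$ is $0$. Write $\nu_i\coloneqq1+\sigma_i+\dots+\sigma_i^{p-1}$ and $\nu_G\coloneqq\nu_1\cdots\nu_r=\sum_{g\in G}g$. Then
\[
Q=k[G],\qquad\Fil^1Q=(\nu_1,\dots,\nu_r)\subseteq I,\qquad\Fil^rQ=k\nu_G,\qquad\Fil^{r+1}Q=0 .
\]
The dual of $I$ is $k[G]/k\nu_G$. So for every $k[G]$-module $V$, there is a natural identification
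\[
H^0(\ZZ^r,V\otimes I)=\{v\in V\mid\nu_Gv=0\}.
\]
Thus the image of $1\in Q$ in $Q/\Fil^rQ$ defines a class in $H^0(K/\Fil^rK)$. Let $\xi$ be its image in $H^0(\gr^0K)$. By construction, $\xi$ is killed by $d_1,\dots,d_{r-1}$. If $d_r\xi$ were zero, then $\xi$ would lift to
\[
H^0(K/\Fil^{r+1}K)=\{q\in k[G]\mid\nu_Gq=0\}=I .
\]
This would mean that $1\in I+\Fil^1Q=I$, which is false. Hence $d_r\xi\ne0$, and $\xi$ has total degree $r+1$ in $\dR(X)$.

If $r=1$, then $R\Gamma(\ZZ,M)[-1]$ is also a direct summand of $\dR(X)$. The space $(M/k\nu)^C$ is non-zero, whereas $M^C=k\nu$ maps to zero in it. So $d_1$ is non-zero on total degree $1$. This completes the proof of (2).

For (3), we take the Hodge filtration and pass to graded pieces in \eqref{eq.formula}. The result depends on $N$ only through the graded $k[C]$-module $\gr H(A)$, which is described in Lemma~\ref{lem.HA}(3). This module, $\gr\dR(J)$ and $\Lambda$ are all defined over $\FF_p$, so the dimensions do not depend on $k$ either.

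For (4), note that the $p$-group $G$ acts trivially on the line of top-degree forms of the abelian variety $A^r\times J\times E_0^r$. So a nowhere vanishing form descends to $X$.
\end{proof}

\section{The length in families}\label{sec.main}

Combining the two previous sections, we can prescribe the length on one locally closed subset at a time. Products then give all constructible functions.

\begin{thm}\label{thm.main}
Let $S$ be an $\FF_p$-scheme with an ample line bundle. A function $\rho\colon S\to\NN_0$ is of the form $s\mapsto\ell_{\Hdg}(X_s)$ for a smooth projective morphism $X\to S$ if and only if it is constructible. In this case, $X$ can be chosen of constant relative dimension and with the following properties.
\begin{enumerate}
\item We have $\ell_{\Hdg}(X_s)=\ell_{\conj}(X_s)=\rho(s)$ for all $s\in S$.
\item The scheme $X$ is the quotient of an abelian scheme by a free action of an elementary abelian $p$-group, and its geometric fibers have trivial canonical bundle.
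\item If $r\coloneqq\rho(s)\ge1$, then the differential $d_r$ of $\dR(X_s)$ is non-zero on total degree $r+1$. If $r=1$, it is also non-zero on total degree $1$.
\item If $\rho$ is lower semi-continuous, then all fibers have the same Hodge numbers.
\end{enumerate}
\end{thm}

\begin{proof}
Constructibility is necessary by Proposition~\ref{prop.constructible}. Conversely, let $\rho$ be constructible. For every $1\le r\le\max\rho$, we write $\{\rho\ge r\}$ as a finite union of subsets $T_{r,i}=Z_1\setminus Z_2$, where $Z_2\subseteq Z_1$ are closed with quasi-compact complements. If $\rho$ is lower semi-continuous, then $\{\rho\geq r\}$ is open, and we use a single subset with $Z_1=S$. Let $N_{r,i}$ be the homomorphism that Proposition~\ref{prop.kernel} attaches to $Z_2\subseteq Z_1$. We define
\[
X\coloneqq E_{0,S}\times_S\prod_{r,i}X_r(N_{r,i}),
\]
where the product is taken over $S$.

By Proposition~\ref{prop.block}, applied to a geometric point over $s$, the fiber of $X_r(N_{r,i})$ at $s$ has length $r$ if $s\in T_{r,i}$ and length $0$ otherwise. So \eqref{eq.product} gives (1). Property (2) follows from the construction and Proposition~\ref{prop.block}(4). Over a geometric point, the filtered de Rham complex of each factor is a direct summand of that of the product, so (3) follows from Proposition~\ref{prop.block}(2). Finally, if $Z_1=S$ for all factors, then only the cases $j=1$ and $j=2$ occur. Hence (4) follows from Proposition~\ref{prop.block}(3) and the K\"unneth formula.
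\end{proof}

\begin{cor}
Let $S$ be an $\FF_p$-scheme with an ample line bundle. A subset $Z\subseteq S$ is the set of points over which the Hodge--de Rham spectral sequence of some smooth projective family degenerates at $E_1$ if and only if $Z$ is constructible.
\end{cor}

\begin{proof}
Use Proposition~\ref{prop.constructible} for one direction. For the other, apply Theorem~\ref{thm.main} to the characteristic function of $S\setminus Z$.
\end{proof}

\begin{rem}
Theorem~\ref{thm.main} describes the possible functions $\ell_{\Hdg}$ and the possible functions $\ell_{\conj}$. We do not determine the possible pairs of functions, since the two lengths agree in all our examples.
\end{rem}

\section{Application to surfaces}\label{sec.surf}

We lower the dimension by taking hypersurface sections of large degree, as is done for single varieties in \cite{ABM}. In our situation, we must also make sure that no new differentials appear. This follows from duality. We recall the two standard arguments that we need, over an algebraically closed field of characteristic $p$.

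\begin{lem}\label{lem.duality}
Let $Y$ be smooth, proper and connected of dimension $n$. If the differential $d_r$ of $\dR(Y)$ is non-zero, then it is non-zero on some total degree less than $n$.
\end{lem}

\begin{proof}
Write $E_r^i$ for the part of total degree $i$. The spectral sequence is multiplicative. No differential hits the line $E_1^{2n}$, because $H_{\dR}^{2n}(Y)\neq0$ by Poincar\'e duality. By the Leibniz rule, $d_r$ on $E_r^i$ is therefore, up to sign, adjoint to $d_r$ on $E_r^{2n-1-i}$ for the pairings $E_r^i\times E_r^{2n-i}\to E_r^{2n}$. These pairings are perfect for $r=1$ by Serre duality, and thus for all $r$ by induction. One of the degrees $i$ and $2n-1-i$ is less than $n$.
\end{proof}

\begin{lem}\label{lem.lefschetz}
Let $X$ be smooth and projective of dimension $n+1$, and let $Y\subset X$ be a smooth divisor such that
\begin{equation}\label{eq.vanishing}
H^b(X,\Omega^a_X(-cY))=0\quad\text{for all }a\ge0,\ b\le n\text{ and }1\le c\le n+1.
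\end{equation}
Then on every page, the map induced by $\dR(X)\to\dR(Y)$ is bijective in total degrees less than $n$ and injective in total degree $n$. In particular, on each total degree less than $n$, the differential $d_r$ has the same rank for $X$ and for $Y$.
\end{lem}

\begin{proof}
By \eqref{eq.vanishing}, the map $H^b(X,\Omega_X^a)\to H^b(Y,\Omega_X^a|_Y)$ is bijective for $b<n$ and injective for $b=n$. Also, $H^b(Y,\Omega^a_X(-cY)|_Y)=0$ for $b<n$ and $1\le c\le n$. Using the exact sequences
\[
0\longrightarrow\Omega_Y^{a-1}(-(c+1)Y)\longrightarrow\Omega^a_X(-cY)|_Y\longrightarrow\Omega_Y^a(-cY)\longrightarrow0
\]
and induction on $a$, we get $H^b(Y,\Omega_Y^a(-cY))=0$ for $a+b<n$ and $1\le c\le n-a$. The sequence with $c=0$ now gives the claim for Hodge cohomology, that is, for the $E_1$-page.

A map of complexes that is bijective in degrees less than $n$ and injective in degree $n$ induces a map on cohomology with the same property. So the claim passes from each page to the next.
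\end{proof}

\begin{thm}\label{thm.local}
Let $S$ be an $\FF_p$-scheme with an ample line bundle, and let $\rho\colon S\to\NN_0$ be constructible. Let $n\ge\max\rho+2$, or let $n\ge2$ if $\rho\le1$. Then every $s_0\in S$ has an open neighborhood $U$ with a smooth projective morphism $Y\to U$ whose fibers are geometrically connected of dimension $n$ and satisfy
\[
\ell_{\Hdg}(Y_s)=\ell_{\conj}(Y_s)=\rho(s)\quad\text{for all }s\in U.
\]
\end{thm}

\begin{proof}
Let $X\to S$ be as in Theorem~\ref{thm.main}. After multiplying by copies of $E_0$, we may assume that its relative dimension is greater than $n$. Let $\Ocal(1)$ be relatively very ample, and choose a large integer $e$. By Bertini's theorem (or by \cite{Poo} if the residue field is finite), some section of $\Ocal(e)$ on $X_{s_0}$ defines a smooth divisor. By Serre vanishing and duality, this divisor satisfies \eqref{eq.vanishing}, and $\Ocal(e)$ has no higher cohomology on $X_{s_0}$. So the section extends over a neighborhood of $s_0$. After shrinking the neighborhood, its zero scheme is a smooth relative divisor and, by semi-continuity, satisfies \eqref{eq.vanishing} in every fiber. Repeating this step, we arrive at a family $Y\to U$ of relative dimension $n$.

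Let $s\in U$. By Lemma~\ref{lem.lefschetz}, the fibers $X_s$ and $Y_s$ have the same Hodge numbers and the same ranks of differentials in total degrees less than $n$. In particular, $Y_s$ is geometrically connected. Lemma~\ref{lem.duality} gives $\ell(Y_s)\le\ell(X_s)=\rho(s)$. The opposite inequality follows from Theorem~\ref{thm.main}(3) and the assumption on $n$.
\end{proof}

\begin{cor}\label{cor.surfaces}
There is a smooth projective family of geometrically connected surfaces over $\FF_p[[t]]$ whose two fibers have the same Hodge numbers, such that the Hodge--de Rham spectral sequence degenerates at $E_1$ for the special fiber but not for the generic fiber.
\end{cor}

\begin{proof}
We apply Theorem~\ref{thm.local} to $S=\Spec\FF_p[[t]]$ with $n=2$, where $s_0$ is the closed point and $\rho$ is $0$ at $s_0$ and $1$ at the generic point. Necessarily $U=S$. As $\rho$ is lower semi-continuous, the family $X$ used in the proof has constant Hodge numbers. So the two fibers of $Y$ have the same $h^{0,1}$ and $h^{1,0}$. The remaining Hodge numbers of a surface are determined by these, by Serre duality, and by $\chi(\Ocal)$ and $\chi(\Omega^1)$, which are constant in the family.
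\end{proof}

\begin{rem}\label{rem.strong}
In the language of \cite{Yay}, the derived $F$-zip of a smooth proper variety over a field is \emph{strong} if and only if its Hodge--de Rham spectral sequence degenerates at $E_1$ (see \cite[Theorem~1.3]{Yay}). It is stated in \cite[Section~3.4]{Yay} that being strong is an open and closed condition on derived $F$-zips whose graded pieces have locally free cohomology of fixed ranks. The family of Corollary~\ref{cor.surfaces} has constant Hodge numbers over a reduced base, so its Hodge cohomology is locally free and commutes with base change. Its special fiber is strong and its generic fiber is not. Hence the openness part of that statement does not hold. The closedness part is not affected.
\end{rem}

\end{document}
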